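\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}

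\begin{document}

\title[Ample Tschirnhausen bundles]{Ample Tschirnhausen Bundles Beyond Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete intersection in projective space whose dimension is large compared with its degrees. We show that the kernel of the Frobenius trace on $X$ is ample in every characteristic exceeding those degrees. In particular, this property does not force a variety to be homogeneous. We also determine which generalized Grassmannians of types $E$ and $F$ have it. Reducing modulo $p$, we deduce that Lazarsfeld's ampleness theorem and Barth-type theorem for branched coverings of $\bP^n_{\bC}$ hold over all smooth complex complete intersections of large dimension.
\end{abstract}
\maketitle

\section{Introduction}

Which smooth projective varieties $X$ force the \emph{Tschirnhausen bundle}
\[
\sE_\pi := (\pi_*\sO_Y/\sO_X)^\vee
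\]
of a finite covering $\pi\colon Y\to X$ to be ample? Over $\bC$, one asks this for all coverings with $Y$ smooth and connected. In characteristic $p$, one asks it for the iterates $F^e$ of Frobenius, whose Tschirnhausen bundles $\sE_e$ are the \emph{Frobenius-trace kernels}.

The subject goes back to R.~Lazarsfeld, who proved that $\sE_\pi(-1)$ is globally generated when $X=\bP^n_\bC$, and deduced a Barth-type theorem for coverings of small degree \cite{Laz}. Ampleness was later established for Grassmannians by L.~Manivel \cite{Man}, and for Lagrangian Grassmannians and quadrics of dimensions $3$ to $6$ by M.~Kim and Manivel \cite{KM}. T.~Peternell and A.~Sommese took up the case of non-homogeneous $X$. They proved that $\sE_\pi$ is globally generated over del Pezzo manifolds of degree at least $5$ \cite{PS1}, but then found a triple covering of the quintic del Pezzo threefold for which it is not ample \cite{PS2}.

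The Frobenius version was raised by J.~Carvajal-Rojas and Zs.~Patakfalvi. They showed that $\sE_1$ is ample on projective spaces and, when $p>2$, on quadrics of dimension at least $3$. They also showed that its ampleness forces $X$ to be Fano \cite{CP}. D.~Mallory proved that there are no other examples among threefolds, and ruled out complete intersections of index $1$ or $2$ \cite{Mal}. Recently, R.~Cheng and E.~A.~\"Ozavc{\i}, who call such varieties \emph{Frobenius--Tschirnhausen ample}, added the generalized Grassmannians of classical type and of type $G_2$, with some exceptions in low characteristic. They ask which smooth Fano varieties of Picard rank $1$ have this property \cite{CO}. To our knowledge, every example found so far, in either setting, is homogeneous.

In this paper, we show that homogeneity is not necessary in either setting: we answer the question for all smooth complete intersections of large dimension. Let $X\subset\bP^{N-1}$ be a smooth complete intersection of dimension $n$, cut out by forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c\ge2$, and write
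\[
d=\max_l d_l,\qquad D=d_1+\dots+d_c,\qquad \iota=N-D,
\]
so that $\omega_X=\sO_X(-\iota)$.

Let us point out why the argument for projective space does not apply to $X$. Kodaira vanishing and Castelnuovo--Mumford regularity show that $\pi_*\omega_Y(n+1)$ is globally generated. What we need is the twist by $\iota=n+1-\sum(d_l-1)$. Regularity cannot give this, because $\pi_*\omega_Y(\iota)$ has the summand $\sO_X$, which is not $0$-regular. Our substitute is the containment
\begin{equation}\label{eqn.intro}
R_{>\iota(p-1)}\subset \m^{[p]}R
\end{equation}
in the homogeneous coordinate ring $R$ of $X$.

For a hypersurface $f=0$, the containment \eqref{eqn.intro} says that $f$ has no kernel below degree $d(p-1)$ on $A=k[x_1,\dots,x_N]/\m^{[p]}$. To prove it, we pass to $A\otimes A$ and expand $f(x)-f(y)$ along the diagonal. The leading term $\sum (x_i-y_i)\,\partial_if(y)$ is linear in the equations of the diagonal, and its coefficients form a regular sequence. Its kernel can therefore be controlled homologically. A graded form of Dade's lemma then takes us from one equation to several, and we obtain our main theorem.

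\begin{theoremA}[Theorem \ref{thm.main}]
Let $X$ be a smooth complete intersection in characteristic $p>d$, and suppose that
\begin{equation}\label{eqn.bound}
(n+2)(p-d+1)\ge 4cd(d-1)p .
\end{equation}
Then $\sE_e(-1)$ is globally generated for all $e\geq1$. In particular, $\sE_e$ is ample.
\end{theoremA}

Condition \eqref{eqn.bound} holds for every $p>d$ once $n+2\ge 2cd(d^2-1)$. For example, the theorem covers all smooth cubics of dimension at least $38$ when $p\ge5$. A smooth complete intersection of dimension at least $3$, other than a quadric, has finite automorphism group \cite{Ben}, so it is not homogeneous. For general equations a linear bound suffices, and examples appear already among cubic fivefolds.

\begin{theoremB}[Theorem \ref{thm.general}]
The conclusion of Theorem A holds for a general complete intersection whenever $n\ge 2D-1$ and $p>2d^2$.
\end{theoremB}

We also settle the generalized Grassmannians not covered by the theorem of Cheng and \"Ozavc{\i}.

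\begin{theoremC}[Theorem \ref{thm.exceptional}]
Let $X=G/P$, where $G$ has type $E_6$, $E_7$, $E_8$ or $F_4$ and $P$ is a reduced maximal parabolic subgroup. Then every $\sE_e$ is ample, except when $p=2$ and $P$ corresponds to one of the two middle nodes of $F_4$. In those two cases no $\sE_e$ is ample.
\end{theoremC}

Finally, we show that a single Frobenius in large characteristic controls any given complex covering.

\begin{theoremD}[Theorem \ref{thm.complex} and Corollary \ref{cor.barth}]
Let $X$ be a smooth complex complete intersection with $n+2>4cd(d-1)$, or a very general one with $n\ge 2D-1$. Let $\pi\colon Y\to X$ be finite and surjective, with $Y$ smooth and connected. Then $\sE_\pi(-1)$ is globally generated, and $\pi^*\colon H^i(X,\bC)\to H^i(Y,\bC)$ is an isomorphism for $i\le n+1-\deg\pi$.
\end{theoremD}

We do not classify all Frobenius--Tschirnhausen ample varieties, and we do not claim that these numerical bounds are optimal.

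\begin{convention}
Until Section \ref{sec.complex}, we work over an algebraically closed field $k$ of characteristic $p>0$, and $q=p^e$. Unadorned tensor products of modules are over $k$. We keep the notation above, and set
\[
S=k[x_1,\dots,x_N],\qquad \m=(x_1,\dots,x_N),\qquad R=S/(f_1,\dots,f_c),\qquad A=S/\m^{[p]}.
\]
Linear changes of coordinates preserve $\m^{[p]}=(x_1^p,\dots,x_N^p)$. If $M$ is a graded module over a graded algebra $\Gamma$ with $\Gamma_0=k$, we write $H^j(\Gamma,M)=\Ext^j_\Gamma(k,M)$.
\end{convention}

\section{Preliminaries}

Let $X$ be smooth and projective. Dualizing $\sO_X\to F^e_*\sO_X$ gives the exact sequence
\[
0\to\sE_e\to F^e_*\omega_X^{1-q}\to\sO_X\to0,
\]
which splits if $X$ is $F$-split. Since $F_*\sO_X\subset F^e_*\sO_X$ is locally split, $\sE_1$ is a quotient of $\sE_e$.

The rest of this section concerns graded modules over $\Lambda=k[t]/(t^p)$, where $\deg t=\tau>0$. We allow half-integer degrees. A \emph{string} is a nonzero cyclic graded $\Lambda$-module. If it has length $j$ and is generated in degree $a$, its \emph{center} is $a+\tau(j-1)/2$. It is free exactly when $j=p$. Every finite-dimensional graded $\Lambda$-module is a direct sum of strings.

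The minimal resolution of $k$ alternates between $t$ and $t^{p-1}$. Its $j$-th term is generated in degree $s_j$, where $s_{2i}=ip\tau$ and $s_{2i+1}=ip\tau+\tau$. Note that $s_j\le jp\tau/2$. For $j\ge1$ we have
\begin{equation}\label{eqn.cohomology}
H^j(\Lambda,M)_w=
\begin{cases}
(\ker t/t^{p-1}M)_{w+s_j} & \text{if $j$ is even,}\\
(\ker t^{p-1}/tM)_{w+s_j} & \text{if $j$ is odd.}
\end{cases}
\end{equation}

\begin{definition}[Freeness in low degrees]
Let $\gamma$ be a real number. A graded $\Lambda$-module $M$ is \emph{$\gamma$-free} if $H^j(\Lambda,M)_w=0$ whenever $j\ge1$ and $w+jp\tau/2<\gamma$.
\end{definition}

This property is preserved by extensions and by raising degrees. In the next lemma, part (b) is a graded form of the familiar tensor product rule for Jordan blocks, cf.~\cite{HM}. Part (c) rests on the fact that $k$ splits off $V\otimes V^\vee$ when $p\nmid\dim V$, cf.~\cite{BC}.

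\begin{lemma}\label{lem.strings}
Let $M$ and $M'$ be direct sums of strings.
\begin{enumerate}
\item[(a)] If the non-free strings of $M$ have centers at least $\gamma$, then $M$ is $\gamma$-free.
\item[(b)] Suppose that the non-free strings of $M$ and $M'$ have centers at least $\gamma$ and $\gamma'$, respectively. Then, for the action of $t\otimes1+1\otimes t$, the non-free strings of $M\otimes M'$ have centers at least $\gamma+\gamma'$.
\item[(c)] Let $T=t\otimes1-1\otimes t$. If $\ker T=T^{p-1}(M\otimes M)$ in degrees less than $2\gamma$, then $M$ is $\gamma$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a non-free string contributes to \eqref{eqn.cohomology} only through its socle, for $j$ even, and its generator, for $j$ odd. These have degrees at least $\gamma$ and $\gamma-\tau(p-2)/2$, respectively. In both cases $w+jp\tau/2\geq\gamma$.

For (b), let $V_j$ be the string of length $j$ and center $0$. Tensoring any module with a free one gives a free module, since $\Lambda$ is a Hopf algebra. For $2\le j\le p-1$ we have
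\[
V_2\otimes V_j\cong V_{j+1}\oplus V_{j-1}.
\]
Indeed, if $v$ and $v'$ are the generators, then $t^j(v\otimes v')=j\,tv\otimes t^{j-1}v'\ne0$, so $v\otimes v'$ generates a copy of $V_{j+1}$. This copy splits off because $t^{j+1}$ kills the tensor product. The complement is cyclic, as $V_2\otimes V_j$ has at most two generators, and its Hilbert function identifies it with $V_{j-1}$. Hence $V_j$ is a summand of $V_2^{\otimes(j-1)}$. By induction and the Krull--Schmidt theorem, every non-free string in $V_i\otimes V_j$ has center $0$. Shifting degrees gives (b).

For (c), let $V$ be a string of $M$ of length $j<p$, with generator $v$. The element
\[
z=\sum_{a+b=j-1}t^av\otimes t^bv
\]
is killed by $T$, and its degree is twice the center of $V$. Consider the functional on $V\otimes V$ sending $t^av\otimes t^bv$ to $1$ if $a+b=j-1$ and to $0$ otherwise. It vanishes on the image of $T$ and sends $z$ to $j\ne0$. As $V\otimes V$ is a summand of $M\otimes M$, we get $z\notin T(M\otimes M)$. Thus $V$ has center at least $\gamma$, and (a) applies.
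\end{proof}

\section{Freeness in low degrees via the diagonal}

Here we treat a single equation. The point is that the bound below grows linearly with the number of variables.

\begin{theorem}\label{thm.diagonal}
Let $f\in S$ be a form of degree $d$, with $2\le d<p$, defining a smooth hypersurface in $\bP^{N-1}$. Let $t$ act on $A$ by $f$. Then $A$ is $\gamma$-free for
\[
\gamma=\frac{N(p-d+1)}{2(d-1)}.
\]
\end{theorem}

Put $\delta=d-1$ and $\sigma=N(p-\delta)$. By smoothness and Euler's formula, the derivatives $g_i=\partial f/\partial x_i$ form a regular sequence of forms of degree $\delta$. Use the variables $x$ and $y$ on the two factors of $A\otimes A$, and let $u_i=x_i-y_i$ be the equations of the diagonal. Then
\[
B:=A\otimes A=U\otimes k[y]/(y_1^p,\dots,y_N^p),\qquad U=k[u]/(u_1^p,\dots,u_N^p).
\]
The operator $T$ of Lemma \ref{lem.strings}(c) is multiplication by
\[
f(y+u)-f(y)=\Phi+(\text{terms of order at least $2$ in $u$}),\qquad \Phi=\sum_{i=1}^N u_ig_i(y).
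\]
Note that $T^p=\Phi^p=0$ on $B$.

\begin{lemma}\label{lem.linear}
Give each $y_i$ weight $1$ and each $u_i$ weight $\delta$. Then $\ker\Phi=\Phi^{p-1}B$ in all weights less than $\sigma$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm.diagonal}]
Let $0\neq z\in\ker T$ be homogeneous of total degree $m<2\gamma=\sigma/\delta$. Let $z_0$ be its part of lowest degree in $u$. Then $\Phi z_0=0$, and $z_0$ has weight at most $\delta m<\sigma$. By Lemma \ref{lem.linear}, $z_0=\Phi^{p-1}z'$ for some $z'$, which we may take bihomogeneous in $u$ and $y$. The element $z-T^{p-1}z'$ lies in $\ker T$, has total degree $m$, and vanishes to higher order in $u$ than $z$ does. After finitely many such steps we find $z\in T^{p-1}B$. Now apply Lemma \ref{lem.strings}(c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.linear}]
In this proof, degree means weight, and $S$ and $A$ are written in the variables $y$. Let $P=k[v_1,\dots,v_N]$, with $\deg v_i=\delta$, act on $S$ through $v_i\mapsto g_i$. For a graded $P$-module $M$, let $t=\sum u_iv_i$ act on $U\otimes M$. This is an exact functor to graded $\Lambda$-modules with $\tau=2\delta$. It sends $A$ to $B$, with $t$ acting as $\Phi$.

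We begin with the injective hull $I=k[v_1^{-1},\dots,v_N^{-1}]$ of $k$. The $\Lambda$-module $U\otimes I$ is a tensor product of $N$ copies of $k[u]/(u^p)\otimes k[v^{-1}]$. In the latter, the monomials $u^av^{-b}$ with $a+b=s$ span a string. It is free if $s\ge p-1$. Otherwise it runs from degree $-s\delta$ to degree $s\delta$, so it has center $0$. By Lemma \ref{lem.strings}, $U\otimes I$ is $0$-free.

Now let $0\to A\to I^0\to\dots\to I^N\to0$ be the minimal graded injective resolution over $P$. As $A$ has finite length, $I^i$ is a finite sum of shifts of $I$, and its socle is $\Ext^i_P(k,A)$. Set $J=(g_1,\dots,g_N)\subset S$. Since $S$ is free over $P$, this socle is $\Ext^i_S(S/J,A)$. Recall that $\Ext^j_S(S/J,S)$ equals $(S/J)(N\delta)$ for $j=N$ and vanishes otherwise. Resolving $A$ by the Koszul complex on $y_1^p,\dots,y_N^p$, we therefore get
\[
\Ext^i_S(S/J,A)\cong H_{N-i}\bigl(y_1^p,\dots,y_N^p;(S/J)(N\delta)\bigr).
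\]
This Koszul homology lives in degrees at least $(N-i)p-N\delta=\sigma-ip$. Hence $U\otimes I^i$ is $(\sigma-ip)$-free.

Fix an even integer $m>N$ and suppose that $w+mp\delta<\sigma$. For $0\le i\le N$ we have
\[
w+(m-i)p\delta<\sigma-ip\delta\le\sigma-ip,
\]
and so $H^{m-i}(\Lambda,U\otimes I^i)_w=0$. The resolution $B\to U\otimes I^\bullet$ then gives $H^m(\Lambda,B)_w=0$. By \eqref{eqn.cohomology}, this group is $\ker\Phi/\Phi^{p-1}B$ in degree $w+mp\delta$.
\end{proof}

\section{Ampleness for complete intersections}

Let $\Gamma=k[t_1,\dots,t_c]/(t_1^p,\dots,t_c^p)$, with $\deg t_l=d_l\le d$. By a \emph{linear form} we mean a nonzero $k$-linear combination of variables $t_l$ having a common degree. Each one generates a copy of $\Lambda$ in $\Gamma$. The following is a version of Dade's lemma \cite{Dad} that keeps track of degrees; compare \cite{AM} for exterior algebras. The determinant argument at the end is the standard one for that lemma.

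\begin{proposition}\label{prop.dade}
Let $M$ be a finite-dimensional graded $\Gamma$-module that is $\gamma$-free for every linear form. Set $\rho=dp/2$. Then $H^j(\Gamma,M)_w=0$ whenever $j\ge1$ and $w+j\rho<\gamma-2(c-1)\rho$.
\end{proposition}

\begin{proof}
We induct on $c$, keeping $d$ fixed. The case $c=1$ is immediate. Let $c\ge2$ and $\gamma'=\gamma-2(c-2)\rho$.

Let $\varphi\colon\Gamma\to\Lambda$ be a graded surjection sending each $t_l$ to a scalar multiple of $t$, and let $\tau=\deg t$. After a homogeneous linear change of variables, $\Gamma=\Gamma'\otimes\Lambda$, where $\Gamma'$ is generated by $c-1$ linear forms in $\ker\varphi$. Consider the change of rings spectral sequence
\[
E_2^{a,b}=H^a\bigl(\Lambda,H^b(\Gamma',M)\bigr)\Longrightarrow H^{a+b}(\Gamma,M).
\]
The space $(E_2^{a,b})_w$ is a subquotient of $H^b(\Gamma',M)_{w+s_a}$, and $s_a\le a\rho$. By induction it vanishes if $b\ge1$ and $w+(a+b)\rho<\gamma'$. Thus the inflation map
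\[
H^j\bigl(\Lambda,H^0(\Gamma',M)\bigr)_w\to H^j(\Gamma,M)_w
\]
is bijective for $w+j\rho<\gamma'$.

The generator $\chi\in\Ext^2_\Lambda(k,k)$ induces the periodicity in \eqref{eqn.cohomology}, and inflation respects Yoneda products. Consequently, the pullback $\chi_\varphi\in\Ext^2_\Gamma(k,k)$ induces an isomorphism
\begin{equation}\label{eqn.period}
\chi_\varphi\colon H^j(\Gamma,M)_w\xrightarrow{\ \sim\ }H^{j+2}(\Gamma,M)_{w-p\tau}
\qquad\text{if } j\ge1 \text{ and } w+j\rho<\gamma'-2\rho.
\end{equation}
Fix $j$ and $w$ in this range. We may assume that $d_1\le d_2$.

If $d_1<d_2$, apply \eqref{eqn.period} to the projections onto $t_2$ and onto $t_1$. We get
\[
H^j(\Gamma,M)_w\cong H^j(\Gamma,M)_{w-p(d_2-d_1)}.
\]
This can be repeated indefinitely. Since $H^j(\Gamma,M)$ is finite-dimensional, $H^j(\Gamma,M)_w=0$.

If $d_1=d_2$, let $\varphi$ send $t_1$ to $\lambda t$, $t_2$ to $\mu t$, and the other variables to $0$, where $(\lambda,\mu)\ne0$. In the normalized bar complex, $\chi$ is represented by the cocycle sending $t^a\otimes t^b$ to $1$ if $a+b=p$ and to $0$ otherwise. Hence $\chi_\varphi$ depends on $(\lambda,\mu)$ as a homogeneous polynomial of degree $p$. The determinant of \eqref{eqn.period} is then a binary form of degree $p\dim H^j(\Gamma,M)_w$ with no nontrivial zero. As $k$ is algebraically closed, this degree is $0$.
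\end{proof}

We now isolate the property from which our results on complete intersections follow. Write $h=(f_1\cdots f_c)^{p-1}$ and $K=0:_A(f_1,\dots,f_c)$.

\begin{definition}
Let $0\le b<p$. A regular sequence $f_1,\dots,f_c$ satisfies $(C_b)$ if multiplication by $h$ induces an isomorphism $R_i\to K_{i+D(p-1)}$ for every integer $i\le b$, including negative $i$.
\end{definition}

The ring $A$ is Gorenstein with socle in degree $N(p-1)$, so $K$ is dual to $R/\m^{[p]}R$. Therefore $(C_b)$ says that the pairing
\begin{equation}\label{eqn.pairing}
R_i\times\bigl(R/\m^{[p]}R\bigr)_{\iota(p-1)-i}\to A_{N(p-1)}\cong k,\qquad (r,r')\mapsto hrr',
\end{equation}
is perfect for all $i\le b$. The case $i<0$ is \eqref{eqn.intro}.

\begin{proposition}\label{prop.generation}
If $X$ is a smooth complete intersection of positive dimension whose equations satisfy $(C_0)$, then $\sE_e(-1)$ is globally generated for all $e\geq1$.
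\end{proposition}

\begin{proof}
By \eqref{eqn.pairing}, $R/\m^{[p]}R$ vanishes above degree $\iota(p-1)$ and is one-dimensional in that degree. Lift a homogeneous basis to elements $r_a\in R$. These generate $R$ over $R^p$, so the products
\[
r_{a_0}r_{a_1}^p\cdots r_{a_{e-1}}^{p^{e-1}}
\]
generate $R$ over $R^q$. They have degree at most $\iota(q-1)$, with equality for just one of them. Hence the graded $R$-module
\[
M=\bigoplus_{j\in\bZ}H^0\bigl(X,(F^e_*\omega_X^{1-q})(j)\bigr)=\bigoplus_{j\in\bZ} F^e_*R_{\iota(q-1)+jq}
\]
is generated in degrees $j\le0$, and $\dim(M/\m M)_0\le1$.

Since $h\notin\m^{[p]}$, the ring $R$ is $F$-pure by Fedder's criterion \cite{Fed}, and so $X$ is $F$-split. Thus $M\cong R\oplus\bigoplus_jH^0(X,\sE_e(j))$. The first summand accounts for the generator in degree $0$. The second is therefore generated in degrees at most $-1$.
\end{proof}

\begin{theorem}\label{thm.main}
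Let $X$ be a smooth complete intersection such that $p>d$ and \eqref{eqn.bound} holds. Then its equations satisfy $(C_{p-1})$. In particular, $\sE_e(-1)$ is globally generated and $\sE_e$ is ample for all $e\geq1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ act on $A$ by $t_l\mapsto f_l$. A linear form acts by a nontrivial combination $f$ of equations of a common degree. By the Jacobian criterion, the singular locus of $V(f)$ misses $X$. As $X$ is cut out in $V(f)$ by $c-1$ equations, that locus has dimension at most $c-2$. By Bertini's theorem, we may choose coordinates so that setting the last $c-1$ variables to zero turns $f$ into the equation $f'$ of a smooth hypersurface, in $N-c+1=n+2$ variables.

Let $A'$ be the analog of $A$ in these $n+2$ variables. Filter $A$ by the powers of the ideal generated by the last $c-1$ variables. The graded pieces are sums of modules $A'(-i)$ with $i\ge0$, on which $f$ acts as $f'$. The bound in Theorem \ref{thm.diagonal} decreases as the degree increases. Hence $A$ is $\gamma$-free for every linear form, where
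\[
\gamma=\frac{(n+2)(p-d+1)}{2(d-1)}\ge2cdp.
\]
Since $\gamma-(2c-1)dp/2\ge cdp+dp/2\geq Dp+p$, Proposition \ref{prop.dade} gives
\[
H^1(\Gamma,A)_w=0\qquad\text{for } w\le D(p-1)+p-1.
\]

Let $A\subset Q$ be the graded injective hull over $\Gamma$. Then $Q$ is free, its socle is $K$, and the socle of $Q/A$ is $H^1(\Gamma,A)$. The top degree of $\Gamma$ is $D(p-1)$. So a nonzero element of $(Q/A)_i$ has a nonzero multiple in the socle, of degree at most $i+D(p-1)$. It follows that $Q_i=A_i=S_i$ for $i\le p-1$, and that $Q/(t_1,\dots,t_c)Q$ agrees with $R$ in these degrees. As $Q$ is free, multiplication by $(t_1\cdots t_c)^{p-1}$ maps $Q/(t_1,\dots,t_c)Q$ isomorphically onto $K$. This is $(C_{p-1})$, and Proposition \ref{prop.generation} finishes the proof.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop.generation} also shows that the top degree of $R/\m^{[q]}R$ is exactly $\iota(q-1)$. Thus the diagonal $F$-threshold of these rings is $\iota=-a(R)$.
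\end{remark}

\section{On the class of Frobenius--Tschirnhausen ample varieties}

For general equations, we can degenerate to Fermat forms and use the tensor product rule directly. This way of studying Fermat forms is due to C.~Han and P.~Monsky \cite{HM}; see also A.~Vraciu's computation of their socle degrees \cite{Vra}.

\begin{theorem}\label{thm.general}
Let $b\geq0$, and suppose that $n\ge2D-1$ and $p>2d^2+2b$. Then general forms $f_1,\dots,f_c$ satisfy $(C_b)$. In particular, $\sE_e(-1)$ is globally generated for all $e\geq 1$ on the complete intersection they define.
\end{theorem}

\begin{proof}
Among regular sequences, $\dim R_i$ is constant. Condition $(C_b)$ asks that the image of $h\colon S_i\to A$ have dimension at least $\dim R_i$, and that $K_{i+D(p-1)}$ have dimension at most $\dim R_i$. It is therefore open, and one example suffices.

As $N\ge\sum(2d_l+1)$, we can split the variables into $c$ sets, the $l$-th having at least $2d_l+1$ elements. Let $f_l$ be the Fermat form of degree $d_l$ in the $l$-th set, and write $A=A^{(1)}\otimes\dots\otimes A^{(c)}$ accordingly. The strings of $x^{d_l}$ on $k[x]/(x^p)$ have centers at least $(p-d_l)/2$. By Lemma \ref{lem.strings}(b), the non-free strings of $f_l$ on $A^{(l)}$ have centers at least
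\[
(2d_l+1)(p-d_l)/2>d_l(p-1)+b.
\]
They are thus generated above degree $b$, and their socles lie above degree $d_l(p-1)+b$. The free strings have socles in degree at least $d_l(p-1)$. Hence $A$ is the sum of a free $\Gamma$-module and a module that vanishes in degrees at most $b$ and has socle above degree $D(p-1)+b$. This gives $(C_b)$.
\end{proof}

\begin{remark}
If every $\sE_e$ is globally generated, then $h^0(\omega_X^{1-q})\ge q^n-1$ for all $q$, and so $\iota^n\deg X\ge n!$. For hypersurfaces, the conclusion of Theorem \ref{thm.general} thus requires the index to be at least a fixed positive fraction of the dimension.
\end{remark}

\subsection{Generalized Grassmannians of types $E$ and $F$}

Let $G$ be simple and simply connected. We now write $B$ for a Borel subgroup, and $P\supset B$ for the reduced maximal parabolic subgroup whose Levi factor omits the simple root $\alpha$. We number the simple roots of $F_4$ as in Bourbaki, so that $\alpha_1$ and $\alpha_2$ are long. For group schemes and their Frobenius kernels $G_e$ we refer to \cite{Jan}.

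\begin{theorem}\label{thm.exceptional}
Let $G$ have type $E_6$, $E_7$, $E_8$ or $F_4$, and let $e\ge1$. Then $\sE_e$ fails to be ample on $X=G/P$ if and only if $G$ has type $F_4$, $p=2$ and $\alpha\in\{\alpha_2,\alpha_3\}$.
\end{theorem}

As in \cite{CO}, the exceptions come from an exotic isogeny. We use the relative Frobenius $X\to X^{(e)}=G/G_eP$, which differs from the absolute one by an automorphism of $k$. Let $Q\supset B$ be the minimal parabolic subgroup of $\alpha$. Then $\ell=QP/P\cong\bP^1$ is the only $B$-stable irreducible curve in $X$. The preimage of $\ell^{(e)}$ under Frobenius is
\[
Z_e=G_eQ/(G_eQ\cap P).
\]

\begin{lemma}\label{lem.line}
The bundle $\sE_e$ is globally generated. It is ample if and only if $H^0(Z_e,\sO_{Z_e})=k$.
\end{lemma}

\begin{proof}
Let $U^-$ be the unipotent radical opposite to $P$. The group scheme $G_e$ acts linearly on the bundle $(F^e_*\sO_X)^\vee$, and trivially on its base. The fiber at the base point is the group algebra $k[U^-_e]^\vee$, which is local because $U^-_e$ is unipotent. The values of global sections form a $U^-_e$-submodule of this fiber, that is, a one-sided ideal. Now $X$ is $F$-split \cite{MR}. The value of a splitting sends $1$ to $1$, so it is a unit. Thus $(F^e_*\sO_X)^\vee=\sO\oplus\sE_e$ is generated at the base point, and everywhere by homogeneity.

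We have $h^0(\sO_{Z_e})=1+h^0(\sE_e^\vee|_{\ell^{(e)}})$. So $h^0(\sO_{Z_e})=1$ if and only if $\sE_e$ is ample on $\ell^{(e)}$. If $\sE_e$ is not ample, the globally generated line bundle $\sO_{\bP(\sE_e)}(1)$ has degree zero on some curve. By Borel's fixed point theorem on the Hilbert scheme, it has degree zero on a $B$-stable irreducible curve. Such a curve does not lie in a fiber, so it maps onto $\ell^{(e)}$. Hence $\sE_e$ is not ample on $\ell^{(e)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exceptional}]
Suppose first that we are not in one of the two exceptional cases. We claim that every $Q$-stable Lie subalgebra $\mathfrak h\subset\Lie G$ containing $\Lie P+\Lie Q$ equals $\Lie G$.

Such an $\mathfrak h$ contains $\Lie B$ and all the negative simple root vectors. In type $E$, or if $p\ne2$, the structure constants $N_{\beta,\beta'}$ are units whenever $\beta+\beta'$ is a root, and the claim follows. Now let $G$ have type $F_4$, with $p=2$. The long roots form a system of type $D_4$ with base
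\[
\alpha_1,\qquad\alpha_2,\qquad\alpha_2+2\alpha_3,\qquad\alpha_2+2\alpha_3+2\alpha_4=s_{\alpha_4}(\alpha_2+2\alpha_3).
\]
If $\alpha=\alpha_1$, the first of these belongs to the Levi factor of $Q$ and the others to that of $P$. If $\alpha=\alpha_4$, the first three belong to the Levi factor of $P$, and $s_{\alpha_4}$ is represented in $Q$. Either way, $\mathfrak h$ contains all the long root vectors. The short roots form three orbits under the Weyl group of $D_4$, each containing a positive root. As $N_{\beta,\beta'}=\pm1$ when $\beta$ is long and $\beta+\beta'$ is a root, $\mathfrak h$ contains all the short root vectors as well. This proves the claim.

A function on $Z_e$ is a function on $G_eQ$ whose stabilizer $H$, under right translation, contains $G_eQ\cap P$. So $H$ contains $P_e$ and $B$. It also contains $Q$, because $Q/B$ is a projective variety. The claim gives $\Lie H=\Lie G$, that is, $G_1\subset H$. If $e>1$, repeat the argument with $H/G_1\subset G^{(1)}$, which contains $Q^{(1)}$ and $P^{(1)}_{e-1}$. After $e$ steps we find $H=G_eQ$, so the function is constant. By Lemma \ref{lem.line}, $\sE_e$ is ample.

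Finally, let $G$ have type $F_4$, with $p=2$ and $\alpha=\alpha_i$ for $i\in\{2,3\}$. Let $P'\supset Q$ be the reduced maximal parabolic subgroup of $\alpha_{i+1}$. Let $H$ be the product of $P'$ with the kernel of the very special isogeny \cite[\S7.1]{CGP}. The root vectors in $\Lie H$ are the short ones and those of $P'$, so $G_1\not\subset H$. No long root of the Levi factor of $P$ involves $\alpha_{i+1}$, so $P_1\subset H$. Since $Q\cap P=B$, we get
\[
G_1Q\cap P\subset G_1B\cap P=P_1B\subset H.
\]
Hence $Z_1$ maps faithfully flatly onto $G_1Q/(G_1Q\cap H)$, a finite scheme of length greater than one. By Lemma \ref{lem.line}, $\sE_1$ is not ample. Neither is $\sE_e$, which surjects onto it.
\end{proof}

\section{Ampleness for coverings of complex complete intersections}\label{sec.complex}

We now transfer generation from Frobenius to an arbitrary covering by means of the trace map, in the manner of M.~Musta\c t\u a and K.~Schwede \cite{MuS}. We call a complex complete intersection \emph{very general} if it has equations whose coefficients are algebraically independent over $\mathbb Q$.

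\begin{theorem}\label{thm.complex}
Let $X$ be a smooth complex complete intersection with $n+2>4cd(d-1)$, or a very general one with $n\ge2D-1$. Let $\pi\colon Y\to X$ be finite and surjective, with $Y$ smooth and connected. Then $\sE_\pi(-1)$ is globally generated.
\end{theorem}

\begin{proof}
In both cases $\iota>0$. Let $L=\pi^*\sO_X(1)$, and consider the finitely generated graded $R$-module
\[
W=\bigoplus_{m\ge0}H^0(Y,\omega_Y\otimes L^m).
\]
Since $\pi_*\omega_Y=(\sO_X\oplus\sE_\pi)(-\iota)$, we have $W=R(-\iota)\oplus W'$, where $W'$ has associated sheaf $\sE_\pi(-\iota)$. It suffices to prove that
\begin{equation}\label{eqn.goal}
\dim(W/\m W)_\iota\le1\qquad\text{and}\qquad(W/\m W)_j=0\ \text{ for } j>\iota,
\end{equation}
for then $W'$ is generated in degrees at most $\iota-1$.

Fix $j\ge\iota$ and a finite graded free presentation of $W$. Choose $b\geq0$ bounding the degrees of its generators and relations. Spread everything out over a finitely generated $\bZ$-subalgebra $\mathcal A\subset\bC$. After inverting a nonzero element of $\mathcal A$, there is an integer $m_0$ such that the following hold on every geometric closed fiber:
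\begin{enumerate}
\item[(i)] $X$ is a smooth complete intersection, $Y$ is smooth and connected, and $\pi$ is finite and surjective;
\item[(ii)] the formation of $W$ and its presentation commutes with reduction, and $\dim(W/\m W)_j$ is unchanged;
\item[(iii)] $H^a(Y,\Omega^i\otimes L^{-j})=0$ for $a+i<n$;
\item[(iv)] $H^a(Y,\Omega^i\otimes L^{-m})=0$ for $a<n$ and $m\ge m_0$.
\end{enumerate}
Here we use generic freeness, semicontinuity, Akizuki--Nakano vanishing and Serre vanishing.

We can choose such a fiber, of characteristic $p\geq m_0$, on which $(C_b)$ holds. In the first case any fiber with $p\gg0$ works, by Theorem \ref{thm.main}. In the second case, $\operatorname{Spec}\mathcal A$ dominates the space of coefficients over $\bZ$. For $p\gg0$ its image contains a dense open subset of the fiber over $p$, and we apply Theorem \ref{thm.general}. From now on we work on this fiber.

The trace $W_{jp}\to W_j$ is surjective. This is due to N.~Hara \cite{Har} and to V.~B.~Mehta and V.~Srinivas \cite{MS}; we recall the argument. Let $B^i\subset Z^i\subset F_*\Omega^i$ be the exact and the closed forms on $Y$. Twist the sequences
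\[
0\to Z^i\to F_*\Omega^i\to B^{i+1}\to0,\qquad 0\to B^i\to Z^i\to\Omega^i\to0
\]
by $L^{-j}$. By (iii), (iv) and descending induction, $H^{n-i}(B^i\otimes L^{-j})=0$ for $i\ge1$. The case $i=1$ shows that Frobenius $H^n(L^{-j})\to H^n(L^{-jp})$ is injective, and the trace is its Serre dual. As the trace is $p^{-1}$-linear, it sends $(\m^{[p]}W)_{jp}$ into $(\m W)_j$. Therefore
\begin{equation}\label{eqn.trace}
\dim(W/\m W)_j\le\dim\bigl(W/\m^{[p]}W\bigr)_{jp}.
\end{equation}

Set $s=(\iota-j)p-\iota<0$. If $M=R(-a)$ with $a\le b$, then $s+a\le b$. The pairing \eqref{eqn.pairing} with $i=s+a$ thus gives
\[
\bigl((M/\m^{[p]}M)_{jp}\bigr)^\vee\cong R_{s+a}=\Hom_R(M,R)_s.
\]
This isomorphism is natural for graded maps between such modules. Both sides turn cokernels into kernels, so the presentation of $W$ yields
\[
\bigl((W/\m^{[p]}W)_{jp}\bigr)^\vee\cong\Hom_R(W,R)_s.
\]
Since $R$ has positive depth, the right-hand side embeds into
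\[
\Hom_X\bigl(\pi_*\omega_Y,\omega_X((\iota-j)p)\bigr)\cong H^0\bigl(Y,L^{(\iota-j)p}\bigr),
\]
where we used duality for $\pi$. This space is zero for $j>\iota$ and one-dimensional for $j=\iota$. Together with \eqref{eqn.trace} and (ii), this proves \eqref{eqn.goal}.
\end{proof}

Lazarsfeld proved the following for any finite surjective morphism $\pi\colon Y\to X$ of connected complex projective $n$-folds: if $X$ and $Y$ are smooth and $\sE_\pi$ is ample, then $\pi^*$ is an isomorphism on $H^i(-,\bC)$ for $i\le n+1-\deg\pi$ \cite[\S2]{Laz}. We therefore get:

\begin{corollary}\label{cor.barth}
In the situation of Theorem \ref{thm.complex}, $\pi^*\colon H^i(X,\bC)\to H^i(Y,\bC)$ is an isomorphism for $i\le n+1-\deg\pi$.
\end{corollary}

For instance, this applies to every smooth cubic of dimension at least $23$, and to very general cubics of dimension at least $5$. The gap between these two bounds suggests a last question.

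\begin{question}
Does every smooth complete intersection with $n\ge2D-1$ satisfy $(C_0)$ when $p$ is sufficiently large?
\end{question}

\end{document}
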